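\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem*{mTh}{Main Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\MC}{\mathbb{C}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\hX}{\widehat X}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\title[Birational rigidity of orbifold Fano hypersurfaces]{Birational rigidity of orbifold Fano hypersurfaces in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

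\begin{document}

\begin{abstract}
Quasi-smooth terminal Fano hypersurfaces of index one in weighted projective spaces are known to be birationally rigid in dimension three. We prove that the same is true in every dimension $n\geq 4$ when at most one weight is smaller than $16$. No generality is assumed. The birational automorphisms of these varieties are generated by the biregular ones and finitely many quadratic and elliptic involutions. The main step holds for arbitrary weights: every maximal singularity of discrepancy less than one is untwisted by such an involution.
\end{abstract}

\maketitle

\section{Introduction}

The minimal model program turns a uniruled variety into a Mori fibre space. This is a $\MQ$-factorial terminal projective variety $Y$ with a contraction $Y\to Z$ of relative Picard number one, such that $\dim Z<\dim Y$ and $-K_Y$ is relatively ample. The outcome usually depends on choices, and it is a basic problem to find the varieties for which it does not.

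\begin{Def}
A $\MQ$-factorial terminal Fano variety $X$ of Picard number one is \emph{birationally rigid} if every Mori fibre space birational to $X$ is isomorphic to $X$. It is \emph{birationally superrigid} if in addition $\Bir(X)=\Aut(X)$.
\end{Def}

Smooth quartic threefolds were the first examples \cite{IM}. Their analogues, the hypersurfaces of degree $n+1$ in $\MP^{n+1}$, are superrigid by the work of Pukhlikov \cite{Pu98,Pu02} and de Fernex \cite{dF}; see \cite{Zh} for complete intersections. The natural setting for the problem, however, includes terminal singularities. The model result here concerns the $95$ families of Fletcher and Reid. It was proved for general members by Corti, Pukhlikov and Reid, and for all members by Cheltsov and Park.

\begin{Th}[\cite{CPR,CP}]\label{ThCP}
A quasi-smooth terminal Fano threefold hypersurface of index one in a weighted projective space is birationally rigid.
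\end{Th}

For threefolds of higher index or codimension we refer to \cite{Ok23,Ok26}. It is natural to ask whether Theorem~\ref{ThCP} holds in higher dimensions, where already the fourfolds form $11618$ families \cite{BK}. Its proof does not carry over. That proof goes through the families one at a time, and it relies on Kawamata's theorem that a terminal quotient point of a threefold has a unique extremal extraction \cite{Ka}. We answer the question, in all dimensions at once, for hypersurfaces with at most one small weight.

Throughout the paper
\begin{equation}\label{setup}
X=X_d\subset\MP(a_0,\dots,a_{n+1}),\qquad n\geq4,\quad a_0\leq\dots\leq a_{n+1},\quad \sum a_i=d+1,
\end{equation}
is a well-formed quasi-smooth hypersurface with terminal singularities.

\begin{mTh}
Suppose $a_1\geq16$. Then $X$ is birationally rigid. The group $\Bir(X)$ is generated by $\Aut(X)$ and finitely many quadratic and elliptic involutions.
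\end{mTh}

Most of the work goes into the next statement, which has no hypothesis on the weights.

\begin{Th}\label{ThLow}
Let $X$ be as in \eqref{setup} and let $\CM\subset|-mK_X|$ be a mobile linear system. Suppose that $(X,\frac1m\CM)$ is not canonical at a divisor $E$ whose discrepancy over $X$ is less than $1$. Then the centre of $E$ is a point of type
\begin{equation}\label{type}
\tfrac1r(c_1,\dots,c_n),\qquad c_i\geq1,\qquad \sum c_i=r+1.
\end{equation}
Moreover, there is a birational involution $\iota$ of $X$, depending only on $E$, such that $\iota_*\CM\subset|-m'K_X|$ with $m'<m$.
\end{Th}

\begin{Cor}\label{CorSuper}
If $a_1\geq16$ and $X$ has no point of type \eqref{type}, then $X$ is birationally superrigid.
\end{Cor}

\paragraph{\bf Conditions in the Main Theorem} We comment on the role of each hypothesis.

\noindent{\it Quasi-smoothness}: the partial derivatives of the equation have no common zero except the origin. Nothing else is asked of the equation, and the singularities of $X$ need not be isolated.

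\noindent{\it Terminality}: this is part of the definition of rigidity. We use it mainly through the inequality of Lemma~\ref{LemTerm}, which takes the place of a list of families.

\noindent{\it The bound $a_1\geq16$}: it is used only in Section~\ref{SecHigh}, and we have no reason to think it necessary. We do not prove rigidity when two weights are smaller than $16$. In that case Theorem~\ref{ThLow} reduces the question to divisors of discrepancy at least one.

\subsection*{Method of the proof} We use the method of maximal singularities, sorting the divisors by their discrepancy.

There are finitely many divisors of discrepancy less than one, and they are monomial. Each becomes a divisor at infinity for a suitable grading of the affine cone. We cut the cone down to a surface in $\MP^3$, where a maximal singularity produces a divisor of positive self-intersection on the remaining curves at infinity. Quasi-smoothness gives a \L ojasiewicz inequality, which lets us deform this surface, without changing its intersection numbers, to one where no such divisor exists. The cases that escape this argument carry the quadratic and elliptic involutions of \cite{CPR}, or analogues of the invisible elliptic involutions of \cite{CP}.

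For the other divisors we prove a weighted form of Pukhlikov's bound for multiplicities along curves \cite{Pu02}, and then apply Nadel vanishing. This pairing comes from the work of Stibitz and Zhuang on superrigidity \cite{SZ,Zh}. Sano and Tasin used similar tools for $\alpha$-invariants of weighted hypersurfaces \cite{ST}.

\subsection{Examples} The Main Theorem applies in every dimension $n\geq4$. For instance, it covers the hypersurfaces that Esser, Totaro and Wang conjecture to be the terminal Fano varieties of least volume \cite{ETW}, starting with $X_{3486}\subset\MP(1,41,42,498,1162,1743)$.

Involutions do occur. Take
\[
\{x^2z+xz^2+xp(y)+q(y)=0\}\subset\MP(16^{(33)},17^{(17)},816,816),
\]
where $x,z$ have weight $816$ and $p,q$ are general forms in the other variables. The ages that occur are $33\{j/51\}+17\{j/48\}$ for $0<j<816$. They exceed $1$, so the hypersurface is terminal. The involution $x\mapsto-x-z-p/z$ contracts the divisor $z=0$.

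\paragraph{\bf Convention} We work over $\MC$. We write $\fl{\cdot}$ and $\{\cdot\}$ for the integral and fractional parts.

\section{Preliminary results: valuations on orbifolds}

Let $f$ be the equation of $X$, with partial derivatives $f_i$. Put $R=\MC[x_0,\dots,x_{n+1}]/(f)$ and $\hX=\operatorname{Spec}R$. The ring $R$ is factorial, being an isolated hypersurface singularity of dimension at least four, and $-K_X=\mathcal O_X(1)$. In particular, a homogeneous polynomial containing a linear monomial is prime in $R$.

No two weights add up to $d$, since the other $n$ weights would add up to $1$. So $f$ contains no monomial $x_ix_j$ with $i\neq j$, and quasi-smoothness gives $a_i\leq d/2$ for all $i$.

For $0<\theta<1$, let $\Pi_\theta$ be the coordinate stratum spanned by the variables with $\theta a_i\in\MZ$. Suppose $Q\in X\cap\Pi_\theta$ and $f_j(Q)\neq0$. Then $\theta(d-a_j)\in\MZ$, and the $x_i$ with $i\neq j$ are local coordinates on $\hX$. The element $e^{2\pi i\theta}$ of the stabiliser of $Q$ has age
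\begin{equation}\label{age}
\sum_{i\neq j}\{\theta a_i\}=\theta+\sigma(\theta),\qquad\text{where }\ \sigma(\theta)=\fl{\theta d}-\sum_i\fl{\theta a_i}.
\end{equation}
By the Reid--Tai criterion \cite[Theorem~4.11]{Re} the age exceeds $1$, so it is at least $1+\theta$.

\begin{Lemma}\label{LemTerm}
For every real $\theta\in[\frac1d,1)$ and every index $i$ we have
\[
\theta(d-a_i)>\sum_{p\neq i}\fl{\theta a_p}.
\]
\end{Lemma}
\begin{proof}
The step function $\sigma$ is right continuous and $\sigma(1/d)=1$. If $X$ meets $\Pi_\theta$, then $\sigma(\theta)\geq1$. Otherwise $\Pi_\theta$ is empty or is a vertex whose weight divides $d$, and $\sigma$ does not drop at $\theta$. Hence $\sigma\geq1$ on $[\frac1d,1)$. Now subtract $\theta a_i<\fl{\theta a_i}+1$ from $\theta d\geq1+\sum\fl{\theta a_p}$.
\end{proof}

Let $E$ be an exceptional divisor over $X$, with valuation $\nu$ and log discrepancy $A$. For homogeneous $g\in R$, let $\nu(g)\in\MQ$ be the multiplicity at $E$ of the divisor $g=0$. Near a general point of the centre of $E$, write $X$ as $\MC^n/\mu_r$ with eigencoordinates $y_1,\dots,y_n$. Since $\mathcal O_X(1)$ generates the local class group, there is a unique $\theta\in\frac1r\MZ\cap[0,1)$ such that $\nu\equiv\theta b \pmod{\MZ}$ on eigenfunctions of character $b$. Moreover,
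\begin{equation}\label{defect}
\delta=A-\sum\nu(y_i)
\end{equation}
is the log discrepancy of $E$ for the toric boundary. It is therefore a non-negative integer, and it vanishes only if $\nu$ is monomial.

\begin{Lemma}\label{LemMono}
If $A<2$, then $\theta>0$ and the discrepancy of $E$ is $\theta$. The centre of $E$ is a component of $X\cap\Pi_\theta$. If $f_j$ does not vanish on the centre, then $\nu$ is the monomial valuation with $\nu(x_i)=\{\theta a_i\}$ for $i\neq j$. In particular, there are finitely many such divisors.
\end{Lemma}
\begin{proof}
If $\theta=0$, then $A$ is an integer greater than $1$. If $\theta>0$, then $A$ is the sum of $\delta$, of the integers $\fl{\nu(y_i)}$, and of the age \eqref{age}. So $A<2$ forces $\delta=0$, $\fl{\nu(y_i)}=0$ and $\sigma(\theta)=1$.
\end{proof}

The next lemma extends the inequality behind Kawamata's theorem \cite{Ka} to points of type \eqref{type}.

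\begin{Lemma}\label{LemKaw}
Let $P\in X$ be a point of type \eqref{type}, and let $\nu_0$ be the monomial valuation with weights $c_i/r$. Suppose $g\in R$ is homogeneous and $\nu_0(g)\leq m/r$ for some $m>0$. Then $\nu(g)\leq m(A-1)$ for every divisor $E$ with centre $P$.
\end{Lemma}
\begin{proof}
After a small generic perturbation of the weights $c_i$, the lowest term of $g$ is a monomial $\prod y_i^{k_i}$ with $\sum k_ic_i\leq m$. The boundary
\[
\tfrac1m\{g=0\}+\sum\big(1-\tfrac{k_i}m\big)\{y_i=0\}
\]
on $\MC^n$ degenerates to $\sum\{y_i=0\}$. By semicontinuity \cite{DK} it is log canonical at the origin. Therefore
\[
\frac{\nu(g)}m\leq\delta+\sum\frac{k_i}m\nu(y_i)\leq\delta+\max_i\frac{\nu(y_i)}{c_i}.
\]
If $\theta=0$, then all $\nu(y_i)\geq1$, and the right side is at most $A-1$. If $\theta>0$, write $\nu(y_i)=\{\theta c_i\}+e_i$ with integers $e_i\geq0$. The right side is at most $\delta+\theta+\sum e_i$. This is at most $A-1$, because the age is at least $1+\theta$.
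\end{proof}

\section{Rigidity of weighted hypersurfaces}\label{SecRig}

\subsection{The Noether--Fano method} Let $\CM\subset|-mK_X|$ be mobile. We call an exceptional divisor $E$ a \emph{maximal singularity} of $\CM$ if $\nu(\CM)>m(A-1)$.

\begin{Th}[{Noether--Fano inequality, \cite[Theorem~4.2]{Co}}]\label{ThNF}
Let $Y\to Z$ be a Mori fibre space. There is a very ample linear system on $Y$ with the following property. If $\chi\colon X\dashrightarrow Y$ is birational and is not an isomorphism, then the proper transform of this system on $X$ has a maximal singularity.
\end{Th}

\subsection{Step 1: discrepancy less than one} This is Theorem~\ref{ThLow}. In Section~\ref{SecLevel} we reduce to two kinds of points. Section~\ref{SecSlice} gives a criterion for exclusion, which disposes of the first kind. We apply it to the second kind in Section~\ref{SecVertex}, leaving some arithmetic to the Appendix. The remaining cases are untwisted in Section~\ref{SecInv}.

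\subsection{Step 2: discrepancy at least one} In Section~\ref{SecHigh} we prove the following.

\begin{Prop}\label{PrHigh}
Suppose $a_1\geq16$. If $\CM$ has a maximal singularity, then it has one of discrepancy less than $1$.
\end{Prop}

\section{The level filtration}\label{SecLevel}

Until the end of Section~\ref{SecInv}, and in the Appendix, we fix a divisor $E$ of discrepancy $\theta<1$, with centre $W$. The \emph{level} of a homogeneous element $g\in R$ is the integer
\[
\lv(g)=\theta\deg g-\nu(g).
\]
The level of an arbitrary element is the largest level of its homogeneous parts. Then $-\lv$ is a valuation of $\MC(\hX)$, which we also denote by $E$. The divisor $E$ is a maximal singularity of $\CM$ exactly when all members of $\CM$ have negative level.

Put $l_p=\lv(x_p)$, and grade the polynomial ring by these integers. For a polynomial $G$, let $G^+$ be its part of highest level. Suppose $f_j$ does not vanish on $W$. By Lemma~\ref{LemMono} we have $l_p=\fl{\theta a_p}\geq0$ for $p\neq j$, and
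\begin{equation}\label{sumlev}
\sum_{p\neq j}l_p=\theta(d-a_j)-1.
\end{equation}
The initial forms of these $n+1$ variables in the associated graded domain of $R$ are algebraically independent. So the relations among the initial forms of all the variables are generated by one irreducible factor $\varphi$ of $f^+$. We write
\[
f^+=h\varphi,
\]
and we denote the levels of the polynomials $f^+$ and $\varphi$ by $L$ and $\lambda$.

\begin{Lemma}\label{LemIrr}
If $h$ is constant, then $E$ is not a maximal singularity.
\end{Lemma}
\begin{proof}
Let $g\neq0$ be homogeneous. By subtracting multiples of $f$, we can represent $g$ by a polynomial $G$ such that $f^+$ does not divide $G^+$. Then $\lv(g)$ is the level of $G^+$. Only $x_j$ can have negative level, so $\lv(g)<0$ implies that $x_j$ divides $g$. This cannot hold for all members of a mobile system.
\end{proof}

\begin{Lemma}\label{LemDim}
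If $\dim W\geq1$, then $h$ is constant.
\end{Lemma}
\begin{proof}
Put $\Pi=\Pi_\theta$. Suppose $\theta d\in\MZ$. Only derivatives along $\Pi$ can be non-zero on $\Pi$. So $f|_\Pi$ has an isolated singularity, and $\dim\Pi\geq2$. Hence $f|_\Pi$ is irreducible, no coordinate of $\Pi$ vanishes on $W$, and $f^+=f|_\Pi$.

Suppose $\theta d\notin\MZ$, so that $W=\Pi$. The forms $h_j=f_j|_\Pi$ have no common zero on $\Pi$, so at least two of them are non-zero. Thus $l_p=\fl{\theta a_p}$ for all $p$, and $f^+\equiv\sum x_jh_j$ modulo the square of the ideal of $\Pi$. In any factorisation of $f^+$, one factor does not vanish on $\Pi$. This factor is homogeneous for both degree and level, so it involves only the coordinates of $\Pi$. It divides every $h_j$, and hence it is constant.
\end{proof}

We may now assume that $W$ is a point $P$, so $\Pi_\theta$ is a point or a line. If it is a line and one of its weights divides the other, a change of coordinates moves $P$ to a vertex. Two situations remain.

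\smallskip
\noindent{\bf (L)} \emph{The point $P$ is not a vertex, and $\Pi_\theta=\MP(pr,qr)$ with $p,q\geq2$ coprime.} Here $k=\theta r$ is an integer, and $f^+=f|_{\Pi_\theta}$ is a reduced form in the two coordinates $x,x'$ of the line. We have $\varphi=x^q-cx'^p$ with $c\neq0$, and $\lambda=pqk$.

\smallskip
\noindent{\bf (V)} \emph{The point $P$ is the vertex of a variable $x$ of weight $r$.} Again $k=\theta r$ is an integer. Let $N\geq2$ be minimal such that $f$ contains $x^Nz$ for some variable $z$. We may assume that
\begin{equation}\label{normal}
f=x^Nz+(\text{terms of degree less than $N$ in $x$ and of order at least $2$ at $P$}).
\end{equation}
Indeed, the terms divisible by $x^N$ add up to $x^N(z+q)$ with $q$ independent of $z$. Replacing $z$ by $z-q$ gives a new $q$ of higher order at $P$, so the process stops.

Call the remaining variables $y_1,\dots,y_n$. They and $z$ vanish at $P$, so their levels are strictly less than $\theta$ times their weights. The weights of the $y_i$ add up to $(N-1)r+1$, and by \eqref{sumlev} their levels add up to $(N-1)k-1$. Put $\ell=\lv(z)$. Any term of $f$ divisible by $z$, other than $x^Nz$, has smaller level than $x^Nz$. Thus $f^+=x^Nz+(f|_{z=0})^+$, and
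\[
h=x^\alpha\ \text{ with }0\leq\alpha<N,\qquad L=Nk+\ell,\qquad\lambda=(N-\alpha)k+\ell.
\]
The restriction $\varphi_0=\varphi|_{x=0}$ is a non-zero polynomial in the $y_i$ without linear terms. We write $\psi$ for the part of $f|_{x=0}$ of level $L-1$.

In both situations $\sum l_p=L-1$.

\section{Exclusion by surfaces in $\MP^3$}\label{SecSlice}

Let $\Gamma$ run through the components of $\{h=\varphi=0\}\subset\MC^{n+2}$ that dominate the space of the variables of level zero. Put
\[
\theta_\Gamma=\max\{\,l_p/a_p : x_p\text{ does not vanish identically on }\Gamma\,\}.
\]

\begin{Prop}\label{PrSlice}
In situation {\rm(L)} or {\rm(V)}, suppose that $h$ is not constant, that all $l_p\geq0$, and that at least three of the $l_p$ are positive. In situation {\rm(V)} with $\alpha\geq2$, suppose also that $\psi\neq0$. Assume one of the following.
\begin{enumerate}[\rm(a)]
\item We are in situation {\rm(V)}, and $\psi$ does not vanish on some $\Gamma$.
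\item We have $\lambda\geq2$, and $\theta_\Gamma(d-a_i)+l_i>L-\lambda$ for all $\Gamma$ and all $i$.
\end{enumerate}
Then no non-zero homogeneous element of $R$ has negative level.
\end{Prop}

\begin{proof}
Suppose $g\neq0$ is homogeneous and $\lv(g)<0$.

\emph{Step 1: the surface.} Put
\[
F(t,x_0,\dots,x_{n+1})=t^Lf(t^{-l_0}x_0,\dots,t^{-l_{n+1}}x_{n+1}).
\]
This is a polynomial congruent to $h\varphi$ modulo $t$. The hypersurface $F=0$ is smooth at the generic point of $\{t=\varphi=0\}$, with local parameter $t$. By the definition of $\varphi$, the function $g(t^{-l}x)$ has order $-\lv(g)>0$ there.

Substitute for each $x_p$ a general form of degree $l_p$ in $\xi=(\xi_0,\xi_1,\xi_2)$. Then $F$ becomes a form $\Phi(t,\xi)$ of degree $L$, which defines a surface $S\subset\MP^3$. For $\xi\neq0$, the point $x(\xi)$ depends submersively on the coefficients of the forms, so Bertini's theorem applies. The plane section $H=\{t=0\}$ of $S$ is
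\[
H=C+\sum\alpha_iC_i.
\]
Here $C=\{\varphi=0\}$ is reduced, and the $C_i$ are the components of $\{h=0\}$. In situation (V) there is only one $C_i$, of degree $k$. The surface $S$ is smooth at the generic points of all these curves; for $\alpha\geq2$ this uses $\psi\neq0$. The finite set $\Sigma=\{t=h=\varphi=0\}$ lies over general points of the sets $\Gamma$. Each $C_i$ meets $C$, and it meets the other curves only in $\Sigma$.

The element $g$ gives a rational function on $S$ that is regular where $t\neq0$ and vanishes along $C$. It vanishes on no component of $S$, since $\{f=g=0\}$ has codimension two. Let $Z$ be its divisor of poles on the normalisation of $S$. Then $Z\neq0$, and $Z$ is supported on the $C_i$. With Mumford's intersection numbers \cite{Mu} we have
\begin{equation}\label{Zsq}
Z^2\geq Z\cdot C.
\end{equation}

In case (a), the curves $C_1$ and $C$ meet in at least $k$ smooth points of $S$. So $C_1\cdot C\geq k$, and \eqref{Zsq} gives $C_1^2>0$. But $\alpha C_1^2=k-C_1\cdot C\leq0$, a contradiction. From now on we assume (b).

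\emph{Step 2: a \L ojasiewicz inequality.} Choose a positive rational number $\kappa<\lambda$ with $\kappa\geq L-l_i-\theta_\Gamma(d-a_i)$ for all $\Gamma$ and $i$. Fix $o\in\Sigma$ and work in an affine chart containing it, say $\xi_0=1$. We claim that near $o$
\begin{equation}\label{Loj}
|t|^\kappa\leq\text{const}\cdot\big(|\Phi|+|\Phi_{\xi_1}|+|\Phi_{\xi_2}|\big).
\end{equation}
The argument is that of Teissier's idealistic Bertini theorem \cite{Te}. Regard the coefficients $\omega$ of the forms as indeterminates, and let $K$ be the algebraic closure of $\MC(\omega)$. By the valuative criterion for integral dependence, it is enough to show that along every Puiseux arc $\xi(t)$ over $K$ through $o$, one of $\Phi,\Phi_{\xi_1},\Phi_{\xi_2}$ has order at most $\kappa$. The resulting integral equation specialises to general $\omega$.

Consider the arc $\tilde x(t)=t^{-l}x(\xi(t))$, and put $\rho=\max_p(-\ord\tilde x_p/a_p)$. Then $\rho\geq\theta_\Gamma$. The point $(t^{\rho a_p}\tilde x_p)$ has a non-zero limit, at which some $f_i$ does not vanish. Hence along the arc
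\[
\ord\frac{\partial F}{\partial x_i}=L-l_i-\rho(d-a_i)\leq\kappa.
\]
Let $\partial$ be the derivation of $K$ with respect to the coefficient of $\xi_0^{l_i}$ in $x_i(\xi)$, acting on Puiseux series coefficientwise. Then
\[
\partial\big(\Phi(t,\xi(t))\big)=\frac{\partial F}{\partial x_i}+\Phi_{\xi_1}\partial\xi_1+\Phi_{\xi_2}\partial\xi_2.
\]
Since $\partial$ does not lower orders, the claim follows.

By \eqref{Loj}, the surface $S$ has at most an isolated singularity at each point of $\Sigma$, so it is normal there. Therefore $Z\cdot C>0$, and $Z^2>0$.

\emph{Step 3: perturbation.} For a form $q(t,\xi)$ of degree $L-\lambda$, put $S_q=\{\Phi+t^\lambda q=0\}$. Since $\lambda\geq2$, it has the same plane section $H$ as $S$, and the same singular points on $H$. We claim that the local intersection numbers of the curves $C,C_i$ at each $o\in\Sigma$ are also the same.

Choose a small Milnor ball $\mathbb B$ about $o$ for the plane curve $h\varphi=0$, and then a sufficiently small disc $\mathbb D$ in the $t$-line. For $0\leq c\leq1$ put $V_c=S_{cq}\cap(\mathbb D\times\mathbb B)$. As $\kappa<\lambda$, inequality \eqref{Loj} shows that the fibres of $V_c\to\mathbb D$ over $t\neq0$ are smooth. They are transverse to $\partial\mathbb B$, because $S_{cq}$ and $H_{\rm red}$ are smooth there. So $V_c$ retracts onto the central fibre and is contractible. The $3$-manifolds $\partial V_c$, together with the links cut out by $C$ and the $C_i$, form a topologically trivial family. The local intersection number of two curves without common components is the linking number of their links \cite[II(b)]{Mu}. This proves the claim.

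For general $q$, the surface $S_q$ is smooth where $t\neq0$, so it is normal and irreducible. The numbers $C_i^2$ are determined by the local intersection numbers and by $H\cdot C_i=\deg C_i$. Hence $Z^2>0$ on $S_q$ as well, and $Z$ is big. So some non-zero function on $S_q$ has poles only on the $C_i$ and vanishes along $C$. In other words, for some $e$ the surface $S_q$ has the following property.
\begin{itemize}
\item[$(*_e)$] There is a form $G$ of degree $e$, not divisible by the equation of the surface, such that $G/t^e$ vanishes along $C$.
\end{itemize}

\emph{Step 4: degeneration.} All surfaces $h\varphi+t\Psi=0$ of degree $L$ are smooth at general points of $C$. The vanishing in $(*_e)$ amounts to linear conditions on $G$ that depend polynomially on $\Psi$. So $(*_e)$ is a closed condition on $\Psi$. It is also invariant under rescaling $t$. As $\MC$ is uncountable, one value of $e$ serves for all $q$. Thus $(*_e)$ holds for $\Phi(\varepsilon t,\xi)+t^\lambda q(\xi)=0$ whenever $\varepsilon\neq0$, and hence for
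\[
S'=\{h\varphi+t^\lambda q(\xi)=0\}.
\]
Take $q(\xi)$ general, so that $S'$ is irreducible. The complete curves
\[
\varphi=ct^\lambda,\qquad ch+q=0\qquad(c\in\MC)
\]
sweep out $S'$. For general $c$, such a curve meets $t=0$ only at general points of $C$, where $G/t^e$ is regular and zero. So $G/t^e$ vanishes on the whole curve, and therefore on $S'$. This is a contradiction.
\end{proof}

\begin{Cor}\label{CorLine}
In situation {\rm(L)}, the divisor $E$ is not a maximal singularity.
\end{Cor}
\begin{proof}
By Lemma~\ref{LemIrr} we may assume that $h$ is not constant, so $L>\lambda$. The variables other than $x,x'$ have total level
\[
\Lambda=L-1-(p+q)k\geq L-\lambda>0.
\]
The only $\Gamma$ is $\{x=x'=0\}$. Lemma~\ref{LemTerm} gives $\theta_\Gamma(d-a_i)+l_i>\Lambda$ for all $i$. So Proposition~\ref{PrSlice}(b) applies.
\end{proof}

\section{Maximal singularities at a vertex}\label{SecVertex}

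In this section we are in situation (V), with $N\geq3$ and $\alpha\geq1$.

\begin{Prop}\label{PrVertex}
Suppose $E$ is a maximal singularity. Then $k=1$, $\ell=0$, and one of the following holds.
\begin{enumerate}[\rm(E1)]
\item $N=3$. One variable $u$ among the $y_i$ has level $1$, and the others have level $0$. If $\alpha=2$, then $f$ contains $u^2z$.
\item $N=4$. Two variables $u,y$ among the $y_i$ have level $1$, and the others have level $0$. We have $f^+=x^3(xz+us)$, where $s\neq0$ is a polynomial in the $y_i$ of level $0$. The polynomial $f$ contains $y^2u$, and it is quadratic in $y$.
\end{enumerate}
\end{Prop}

The idea is to lower the level of $x$ by one, and to use quasi-smoothness at the variables that then have the largest ratio of level to weight. Put
\[
\theta'=\max\Big\{\frac{k-1}r,\ \frac{l_p}{a_p}\ \text{ for }x_p\neq x\Big\},\qquad\eta=k-\theta'r.
\]
Some $y_i$ has positive level, so $\frac1d\leq\theta'<\theta$. Lemma~\ref{LemTerm} for the variable $z$ gives $\theta'Nr>Nk-2$. Thus $0<\eta<1$, and the maximum is not attained by $(k-1)/r$.

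For a monomial $M$ put $D(M)=\theta'\deg M-\lv(M)$. Then $D(x)=-\eta$, and $D\geq0$ on all other variables. A variable of level zero has $D\geq\theta'$. Let $U\neq\emptyset$ be the set of variables with $D=0$. The sums of weights and levels in (V) give
\begin{equation}\label{D1}
\sum_iD(y_i)=1+\theta'-(N-1)\eta.
\end{equation}
Every monomial $M_0$ of $\varphi_0$ has the degree and the level of $x^{N-\alpha}z$, so
\begin{equation}\label{D2}
D(M_0)=D(z)-(N-\alpha)\eta.
\end{equation}
In particular $D(z)\geq\eta$, and $z\notin U$.

Call a variable $x_i$ \emph{tangent} if $f$ contains a monomial $Mx_i$ with $M$ a monomial in the variables of $U$. By quasi-smoothness, the derivatives of $f$ with respect to the tangent variables have no common zero on the stratum spanned by $U$.

\begin{Lemma}\label{LemTan}
Let $Mx_i$ be such a monomial.
\begin{enumerate}[\rm(i)]
\item If $x_i=x$, then $Mx_i$ has level $L$, and $\alpha=1$.
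\item If $x_i\neq x$, then $Mx_i$ has level $L-1$. In particular $\psi\neq0$. Moreover
\begin{equation}\label{D3}
\sum_{x_p\neq x,\,x_i}D(x_p)=\theta'+\eta.
\end{equation}
\item If $x_i\neq z$, then $\ell\geq0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The level of $M$ is the integer $\theta'(d-a_i)$. By Lemma~\ref{LemTerm} it is at least $1+\sum_{p\neq i}\fl{\theta'a_p}$. We have $\fl{\theta'r}=k-1$, and $\fl{\theta'a_p}\geq l_p$ for the other variables. So $\lv(Mx_i)\geq L$ if $x_i=x$, and $\lv(Mx_i)\geq L-1$ otherwise. Both bounds are equalities, since $x$ divides $f^+$. It follows that $l_p=\fl{\theta'a_p}$ whenever $x_p\neq x,x_i$, which gives (iii). Finally, in case (ii),
\[
\sum_{p\neq i}D(x_p)=\theta'(d+1-a_i)-(L-1-l_i)=\theta'.\qedhere
\]
\end{proof}

\begin{Lemma}\label{LemOnlyz}
Suppose $z$ is the only tangent variable. Then $U=\{u\}$ consists of one variable, $f$ contains $u^ez$ with $e\lv(u)=Nk-1$, and
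\[
\eta=\frac1N,\qquad\sum_iD(y_i)=\theta'+\frac1N.
\]
Moreover, $f$ contains a monomial $x^au^b$ or $x^au^by_i$ with $a\geq1$, and $\ell\geq0$.
\end{Lemma}
\begin{proof}
The derivative $\partial f/\partial z$ has no zero on the stratum of $U$, so this stratum is a point. The formulas follow from Lemma~\ref{LemTan}(ii) and \eqref{D1}.

The same derivative does have a zero on the line spanned by $x$ and $u$. Another derivative is non-zero there, so $f$ contains a monomial $M_1=x^au^b$ or $M_1=x^au^by_i$. We have $a\geq1$, since no $y_i$ is tangent. At least three of the $y_i$ have $D>0$, so each $D(y_i)<\theta'+\eta$, and $D(M_1)<\theta'$. As $\theta'd\geq\theta'(Nr+1)=Nk-1+\theta'$, we get $\lv(M_1)>Nk-1$. Hence $L\geq Nk$, that is, $\ell\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PrVertex}]
By the two lemmas, all levels are non-negative, and $\psi\neq0$ if $\alpha\geq2$.

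Suppose first that only two variables have positive level. They are $x$ and one variable $u$ among the $y_i$. Then $\ell=0$, $U=\{u\}$ and $\lv(u)=(N-1)k-1$. A monomial as in Lemma~\ref{LemTan} is divisible by $u^2$, so $2\lv(u)\leq L-1=Nk-1$. This forces $N=3$ and $k=1$. If $\alpha=2$, then $\lambda=1$, and $f$ contains $u^2z$ by Lemmas~\ref{LemA1} and~\ref{LemOnlyz}. This is case (E1).

Now suppose that at least three variables have positive level, so that Proposition~\ref{PrSlice} is available. Each $\Gamma$ is given by $x=q=0$, where $q$ is an irreducible factor of $\varphi_0$ of positive level. By part (a) of that proposition, every such $q$ divides $\psi$.

If some variable of $U$ does not vanish on $\Gamma$, then $\theta_\Gamma=\theta'$, and Lemma~\ref{LemTerm} gives
\begin{equation}\label{B2}
\theta_\Gamma(d-a_i)+l_i>L-2\qquad\text{for all }i.
\end{equation}
Otherwise $U=\{u\}$ and $q=u$. In this case we claim that
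\begin{equation}\label{B3}
\theta_\Gamma(d-a_i)+l_i>L-3\qquad\text{for all }i.
\end{equation}
Let $l^*$ be obtained from $l$ by lowering the levels of $x$ and $u$ by one, and put $\theta^*=\max l_p^*/a_p$. Lemma~\ref{LemTerm} gives $\theta^*(d-a_i)+l_i^*>L-3$ for all $i$. If the maximum were attained at $x$, this would say that $x^Nz$ has $l^*$-level greater than $L-3$. But that level is $L-N$. If it were attained at $u$, the same would be true of a monomial from Lemma~\ref{LemTan}. But such a monomial is divisible by $u^2$, so its $l^*$-level is at most $L-3$. Hence $\theta^*=\theta_\Gamma$, and \eqref{B3} follows.

By Proposition~\ref{PrSlice}(b), we are left with
\begin{equation}\label{left}
\lambda=1,\qquad\text{or}\qquad\lambda=2,\ \ U=\{u\}\ \text{ and }\ u\mid\varphi_0.
\end{equation}
If $\alpha=1$, then $\lambda\leq2$ gives $(N,k,\ell)=(3,1,0)$, and only two variables have positive level. So $\alpha\geq2$. In the Appendix we show that $\lambda=1$ leads to (E2), and that $\lambda=2$ implies \eqref{B2}; see Lemmas~\ref{LemA2} and~\ref{LemA3}. The second alternative is excluded by Proposition~\ref{PrSlice}(b).
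\end{proof}

\section{Quadratic and elliptic involutions}\label{SecInv}

Let $E$ be a maximal singularity of $\CM$. By Lemmas~\ref{LemIrr} and~\ref{LemDim}, Corollary~\ref{CorLine} and Proposition~\ref{PrVertex}, we are in situation (V), and either $N=2$, or (E1) holds, or (E2) holds. In each case $P$ is of type \eqref{type}. For $N=2$ the weights of the $y_i$ add up to $r+1$, and in the other two cases $\theta=1/r$.

To finish the proof of Theorem~\ref{ThLow}, we construct a birational involution $\iota$ of $\hX$ that commutes with the $\MC^*$-action. We show that the functions $\iota^*g$, for $g\in\CM$, are regular on $\hX$ and have a common factor. They have degree $m$, so removing that factor gives $m'<m$.

\subsection{The case $N=2$} Let $\nu_0$ be as in Lemma~\ref{LemKaw}. Then $\nu\leq k\nu_0$, so $\nu_0$ is also a maximal singularity, and we may assume $k=1$. The $y_i$ then have level zero. Write
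\[
f=x^2z+xp(y,z)+q(y,z).
\]
By Lemma~\ref{LemIrr} we have $p(y,0)\neq0$, so $\ell=-1$. Let $\iota$ be the involution $x\mapsto-x-p/z$ of $R[1/z]$. The $z$-adic valuation of $\MC(y,z)$ has two extensions to $\MC(\hX)$, namely $E$ and the prime divisor $\{z=0\}\subset\hX$. They are exchanged by $\iota$. Hence $\iota^*g\in zR$ for every $g$ of negative level.

\subsection{A family of plane cubics} In the two remaining cases we construct a morphism $\pi\colon\hX\to\MC^n$ with the following properties.
\begin{enumerate}[(i)]
\item Away from a subset of the base that has codimension at least two, as does its preimage, $\hX$ is the affine part of a family of plane cubics. None of them contains the line at infinity.
\item The generic cubic is smooth. It meets the line at infinity in a rational point $O$ and in one other closed point, which is the valuation $E$.
\item Over the generic point of each prime divisor of the base, the point $O$ is smooth on the fibre. There is one possible exception, in case (E1) with $\alpha=2$. Over that divisor the fibre is integral, and $E$ specialises to a smooth point of it.
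\end{enumerate}

\emph{Case} (E1). Let $\pi$ be given by the $n$ variables of level zero. Then $f$ is a cubic in $x,u$ with leading form $x^\alpha\varphi$. This form is non-zero where $z\neq0$, and also at the generic point of $z=0$. Since $z$ is prime in $R$, we get (i). The point $O$ is given by $x=0$, and $E$ is given by the simple factor $\varphi$.

Write the coefficient of $u^2$ as $b_1x+b_0$. The point $O$ is singular exactly where $b_1=b_0=0$. By quasi-smoothness at the vertex of $u$, either one of $b_0,b_1$ is a non-zero constant, or $b_0$ contains a linear monomial and so is irreducible. Since $\deg b_1<\deg b_0$, the locus $b_1=b_0=0$ contains a divisor only if $b_1=0$, that is, if $\alpha=2$. In that case $b_0$ contains $z$, so it is prime in $R$. Also $\varphi=xz+us$ with $s\neq0$ independent of $z$. So $\varphi$ remains a simple factor of the leading form over the generic point of $b_0=0$. This gives (iii), and (ii) follows with generic smoothness.

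\emph{Case} (E2). Let $\pi$ be given by $w=xz+us$ and the $n-1$ variables of level zero. Then $f=x^3w+(\text{terms of level at most }3)$. Where $s\neq0$ we eliminate $u$, and where $z\neq0$ we eliminate $x$. In both charts we obtain a plane cubic. The coefficient of $y^2$ in $f$ is, up to a scalar, $u+s'x+s''$, where $s',s''$ have level zero. As $\deg s'<\deg z$, the polynomial $s'$ does not involve $z$. In the chart $s\neq0$, the leading form is
\begin{equation}\label{lead}
x\big(c(s'-z/s)\,y^2+c'xy+(w+c'')\,x^2\big),
\end{equation}
where $c\in\MC^*$, and $c',c''$ do not involve $w$. Let $O$ be the point at infinity in the $y$-direction.

Where $z\neq ss'$, in either chart, the leading form is non-zero and has a simple root at $O$. At the generic point of $z=ss'$, the form \eqref{lead} is non-zero, and $O$ is smooth because the coefficient of $y^2$ is a multiple of $w/s+s''\neq0$. Since $z-ss'$ is prime in $R$, we get (i) and (iii).

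The equation $f=0$ shows that $\lv(w)\leq0$. The initial forms of $x$, $y$ and the variables of level zero are algebraically independent. So \eqref{lead} expresses the residue of $w$ as a non-constant function of $y/x$. Hence the valuation $E$ is trivial on the function field of the base. It is the closed point given by the quadratic factor of \eqref{lead}, which is irreducible because it is linear in $w$. This gives (ii).

\subsection{Untwisting}

\begin{Lemma}\label{LemFib}
The cubic over the generic point of any prime divisor of $\MC^n$ is integral.
\end{Lemma}
\begin{proof}
By (iii) we may assume that $O$ is a smooth point of the fibre. If the fibre is not integral, it has a component $\Delta$ that misses $O$. The family of cubics over the local ring of the divisor is a hypersurface that is regular in codimension one, so it is normal. Every $g\in\CM$ is therefore regular away from the closure of $O$, and it vanishes on the closure of $E$. The complete curve $\Delta$ meets the line at infinity, so it meets the closure of $E$. Hence $g$ vanishes on $\Delta$. This contradicts the mobility of $\CM$.
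\end{proof}

Let $\iota$ be the inversion of the generic cubic with origin $O$. It commutes with $\MC^*$, which preserves $\pi$ and $O$. It is the involution of the projection from the third point $O'$ of the tangent line at $O$.

On each fibre in Lemma~\ref{LemFib}, the point $O'$ specialises to a smooth point. Indeed, the tangent line at a smooth point of an integral cubic avoids the singular point, and in the exceptional case of (iii) we have $O'=E$. So $\iota$ restricts to a birational involution of each of these fibres. On the generic fibre, every $g\in\CM$ has poles only at $O$. It follows that $\iota^*g$ is regular on $\hX$. It vanishes at the point $\iota(E)\neq O$.

It remains to see that $\iota(E)\neq E$. Otherwise $2(E-\deg E\cdot O)$ would be the divisor of a function on the generic fibre. By Lemma~\ref{LemFib}, we could multiply it by a function from the base to obtain a non-constant unit of $R$, which is impossible. So $\iota(E)$ is a prime divisor of $\hX$ on which all $\iota^*g$ vanish. This completes the proof of Theorem~\ref{ThLow}.\hfill$\square$

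\section{Divisors of discrepancy at least one}\label{SecHigh}

The first lemma is the weighted form of Pukhlikov's bound. As in \cite{Pu02}, we restrict to a residual curve, which we construct here by a translation of the affine space.

\begin{Lemma}\label{LemMult}
Let $g\in R$ be homogeneous of degree $m$ and not divisible by $x_0$. Then $g$ has multiplicity at most $m/a_1$ on $\hX\setminus0$ outside finitely many $\MC^*$-orbits.
\end{Lemma}
\begin{proof}
Suppose $g$ has multiplicity at least $\mu>m/a_1$ along a two-dimensional closed cone $V\subset\hX$. Since $x_0$ is prime, there is a point $Q\in\hX$ with $x_0(Q)=0$ and $g(Q)\neq0$. The function $v\mapsto f(v+Q)$ on $V$ vanishes at the origin. Hence it vanishes on an irreducible closed curve $C\subset V$ through the origin.

Write $v\in C\setminus0$ as $t\cdot\bar v$ for the weighted action, with $t>0$ and $\bar v\in V$ on the unit sphere. As $t\to\infty$, the point $t^{-1}\cdot(v+Q)=\bar v+t^{-1}\cdot Q$ lies on $\hX$ at distance $O(t^{-a_1})$ from $\bar v$. The cone $\hX$ is smooth along the unit sphere, so by compactness
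\[
g(v+Q)=O(t^{m-a_1\mu}).
\]
Thus the regular function $g(v+Q)$ on $C$ tends to zero at infinity, and so it vanishes identically. But its value at the origin is $g(Q)\neq0$.
\end{proof}

\begin{Lemma}\label{LemCover}
Suppose $a_1\geq16$. Let $x$ be a variable of weight $b\leq d/3$. Let $\mathfrak b$ be the ideal generated by the monomials of degree at least $B=b+7$ in the polynomial ring of the other variables. Then $\lct_0(\mathfrak b)\geq4/3$.
\end{Lemma}
\begin{proof}
By Howald's theorem \cite[9.3.C]{La}, it is enough to find monomials $M_i\in\mathfrak b$ and numbers $c_i\geq0$ with $\sum c_i=4/3$, such that every exponent of $\prod M_i^{c_i}$ is at most $1$.

The other variables have total weight $T=d+1-b\geq2B-13$. There are at least five of them, and at least four have weight $16$ or more, so $T\geq65$. The two bounds give $T\geq5B/3$. Let $u$ be the heaviest of these variables, of weight $a$.

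\emph{Suppose $a\leq T-B$.} Partition the variables into as few groups as possible, each of weight at most $T-B$. Any two groups together weigh more than $T-B$. Five groups would give $T>\frac52(T-B)$, which is false. So we have four groups, some possibly empty. For each group take the product of the variables outside it, with $c_i=1/3$.

\emph{Suppose $a\geq B$.} Then $u\in\mathfrak b$. The remaining variables have total weight $T-a\geq\max(b/2+1,16)\geq B/3$, because $a\leq d/2$. Take $u$ with coefficient $1$, and the cube of their product with coefficient $1/3$.

\emph{Suppose $T-B<a<B$.} Then $a>B-13$. Let $u'$ be the lightest of the remaining variables of weight at least $16$. Then $uu'\in\mathfrak b$. The variables other than $u,u'$ have total weight at least $(T-a)/2>B/3$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PrHigh}]
Let $E$ be a maximal singularity with $A\geq2$, and let $g\in\CM$ be general. Then
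\[
\nu(g)>m(A-1)\geq mA/2.
\]
By Lemma~\ref{LemMult}, the centre of $E$ is a point $P$. Let $x$ be a variable of least weight $b$ that does not vanish at $P$.

\emph{Case A: $b\leq d/3$.} Choose a rational number $c<8$ with $c\nu(g)/m>4A$. Let $\CJ$ be the multiplier ideal of $\frac cm\{g=0\}$ on $\hX\setminus0$. Then $\nu(\CJ)>c\nu(g)/m-A>3A$. So at a point $\widehat P$ over $P$ we have
\begin{equation}\label{lctJ}
\lct_{\widehat P}(\CJ)<1/3.
\end{equation}
By Lemma~\ref{LemMult}, the ideal $\CJ$ is trivial outside finitely many orbits. Nadel vanishing on the orbifold $X$ \cite[Theorem~6.5]{DK} gives $H^1(\CJ(k))=0$ whenever $k+1>c$, and hence for all $k\geq7$.

Let $Q_k$ be the space of sections of degree $k$ of $\mathcal O/\CJ$ along the orbit of $\widehat P$. Then $R_k\to Q_k$ is surjective for $k\geq7$, and multiplication by $x$ is an isomorphism $Q_k\to Q_{k+b}$. Let $I\subset\MC[x_0,\dots,x_{n+1}]$ be the kernel of the map to $\bigoplus Q_k$. It follows that $I+(x)$ contains all forms of degree at least $b+7$. By semicontinuity, the restriction theorem \cite[9.5.A]{La} and Lemma~\ref{LemCover},
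\[
\lct_{\widehat P}(I)\geq\lct_0(I)\geq\lct_0(I|_{x=0})\geq4/3.
\]
The element $f\in I$ is a local coordinate at $\widehat P$, so $\lct_{\widehat P}(I)=1+\lct_{\widehat P}(\CJ)$. This contradicts \eqref{lctJ}.

\emph{Case B: $b>d/3$.} At most two variables have weight greater than $d/3$. Suppose two of them, $x$ and $x'$, of weights $b$ and $b'$, are non-zero at $P$. The restriction of $f$ to their line is a multiple of $x^2$ or of $x'^2$, and it vanishes at $P$. So the line lies in $X$. Quasi-smoothness along it gives two further variables, of weights $d-2b$ and $d-2b'$. The remaining $n-2\geq2$ weights then add up to $b+b'+1-d\leq1$, which is impossible.

Hence $P$ is the vertex of $x$, and $f$ contains a monomial $x^2z$. The other $n$ weights add up to $b+1$, so $P$ is of type \eqref{type}. By Lemma~\ref{LemKaw}, the valuation $\nu_0$ is a maximal singularity. Its discrepancy is $1/b<1$.
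\end{proof}

\paragraph{\bf End of the proof of the Main Theorem} Let $\chi\colon X\dashrightarrow Y$ be a birational map to a Mori fibre space, and let $\CM\subset|-mK_X|$ be the linear system of Theorem~\ref{ThNF}. If $\chi$ is not an isomorphism, then $\CM$ has a maximal singularity. By Proposition~\ref{PrHigh} it has one of discrepancy less than $1$. By Theorem~\ref{ThLow}, composing $\chi$ with an involution lowers $m$. After finitely many such steps we reach an isomorphism. By Lemma~\ref{LemMono}, only finitely many involutions can occur. If $X$ has no point of type \eqref{type}, then none occurs, which proves Corollary~\ref{CorSuper}.\hfill$\square$

\appendix
\section{Explicit computations for $\lambda\leq2$}

We keep the notation of Section~\ref{SecVertex}. Throughout, we assume that $\alpha\geq2$ and that \eqref{left} holds. By Lemma~\ref{LemTan}(i), the variable $x$ is not tangent.

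\begin{Lemma}\label{LemA1}
The only tangent variable is $z$.
\end{Lemma}
\begin{proof}
Suppose $y_i$ is tangent, and let $M_0$ be a monomial of $\varphi_0$. By \eqref{D2} and \eqref{D3},
\begin{equation}\label{DA}
D(M_0)+\sum_{p\neq i}D(y_p)\leq\theta'.
\end{equation}

Suppose $\lambda=1$, or $\lambda=\lv(u)=2$. Since $M_0$ is not linear, it contains a variable of level zero, so $D(M_0)\geq\theta'$. By \eqref{DA}, all $y_p$ with $p\neq i$ lie in $U$. So $y_i$ is that variable of level zero, and $|U|=n-1\geq3$. The derivatives with respect to $z$ and $y_i$ then have a common zero on the stratum of $U$. Hence some variable of $U$ is tangent. For that variable the left side of \eqref{DA} is at least $2\theta'$, a contradiction.

Suppose $\lambda=2$ and $\lv(u)=1$. Then $\theta'=1/\deg u$, so all values of $D$ are multiples of $\theta'$. At least two of the $y_p$ with $p\neq i$ lie outside $U=\{u\}$. This contradicts \eqref{DA}.
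\end{proof}

From now on we also assume, as in the proof of Proposition~\ref{PrVertex}, that at least three variables have positive level, and that every irreducible factor of $\varphi_0$ of positive level divides $\psi$.

We use Lemma~\ref{LemOnlyz}. The monomials in the coefficient of $z$ in $\psi$ have $D=0$, so this coefficient is a non-zero multiple of $u^e$. As $\varphi_0$ does not involve $z$, its only irreducible factor of positive level is $u$. Thus
\[
\varphi_0=u^\beta s,\qquad\beta\lv(u)=\lambda,\qquad u\mid\psi,
\]
where $s$ is a polynomial in the $y_i$ of level zero. If $\beta=1$, then $s$ is not constant.

We have $e\deg u=Nr$, and $e$ is prime to $N$. So $\deg u=N\gamma$ and $r=e\gamma$ for some integer $\gamma$. Put $l=\lv(u)$. Then $\theta'=l/(N\gamma)$, the values of $D$ are multiples of $1/(N\gamma)$, and
\begin{equation}\label{DB}
\sum_iD(y_i)=\frac{l+\gamma}{N\gamma},\qquad\text{with at least three positive terms.}
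\end{equation}
Let $Y$ be the set of the $y_i\neq u$ of positive level. Their total level is $\Lambda=(N-1)k-1-l$. Put $\Delta=\sum_{y\in Y}D(y)$. Then $\Delta\leq\theta'+\frac1N$, and $\Delta\leq\frac1N$ if some $y_i$ has level zero.

\begin{Lemma}\label{LemA2}
If $\lambda=1$, then {\rm(E2)} holds.
\end{Lemma}
\begin{proof}
Here $k=l=1$, $\ell=0$, $\alpha=N-1$ and $\Lambda=N-3\geq1$. As $s$ is not constant, $\Delta\leq\frac1N$. By \eqref{D2} we have $D(z)\geq\theta'+\frac1N$, so $D(z)$ is the largest value of $D$ on a variable. Also $\theta'd=N-1+D(z)$.

Let $Mx_i$ be a monomial of $f$, with $M$ a monomial in the variables of $Y$. Its level is
\[
N-1+D(z)-D(x_i)-D(M).
\]
If this were at most $N-2$, then $M$ would have at most $N-2$ factors, so $D(M)<1$, which is absurd. So the level is $N-1$, since $x^2$ divides $f^+$. As $u$ divides $\psi$, we have $x_i=u$ or $x_i=x$. In both cases $\lv(M)=N-2$, and $D(M)$ equals $D(z)$ or $D(z)+\frac1N$ respectively.

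Applying this at the vertex of any $y\in Y$, we see that $\lv(y)$ divides $N-2$, and that $D(y)/\lv(y)\geq D(z)/(N-2)$. Suppose $|Y|\geq2$. Then $\partial f/\partial u$ has a zero on the stratum of $Y$, so the case $x_i=x$ occurs. Hence $D(y)/\lv(y)\geq(D(z)+\frac1N)/(N-2)$ for some $y\in Y$, and
\[
\Delta\geq\frac{(N-3)D(z)+\frac1N}{N-2}>\frac1N.
\]
This is a contradiction, so $Y=\{y\}$. Now $N-3$ divides $N-2$, so $N=4$. Since $2D(y)\leq\frac12<D(z)+\frac14$, the monomial at the vertex of $y$ is $y^2u$. Finally, $y^3$ divides no term of $f$, because $f^+=x^3(xz+us)$ and $u\mid\psi$.
\end{proof}

\begin{Lemma}\label{LemA3}
If $\lambda=2$, then \eqref{B2} holds for the only component $\Gamma=\{x=u=0\}$.
\end{Lemma}
\begin{proof}
Suppose first that $\Lambda\geq1$. Then $\theta_\Gamma\geq\theta'\Lambda/(\Lambda+\Delta)$, which is the ratio of the total level of $Y$ to its total weight. We have
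\[
\theta_\Gamma(d-a_i)+l_i=L-1-\theta_\Gamma+\sum_{p\neq i}(\theta_\Gamma a_p-l_p),
\]
and only $x$ and $u$ can contribute negative terms to the sum. So it is enough to prove
\begin{equation}\label{need}
\theta'+\frac1N+(k+l)\frac{\Delta}{\Lambda+\Delta}<1.
\end{equation}
Since $k,l\leq2$ and $l$ divides $Nk-1$, there are three cases.
\begin{itemize}
\item $k=l=1$. Then $\Lambda=N-3$, so $N\geq4$. By \eqref{DB} we have $\gamma\geq2$, so $\theta'\leq\frac18$ and $\Delta\leq\frac38$. The left side of \eqref{need} is at most $\frac18+\frac14+\frac6{11}<1$.
\item $k=2$, $l=1$. Then $\Lambda=2N-4$, and again $\gamma\geq2$. If $N=3$, then $|Y|\leq2$, so some $y_i$ has level zero and $\Delta\leq\frac13$. If $N\geq4$, then $\Delta\leq\frac38$. In both cases $\Delta/(\Lambda+\Delta)\leq\frac17$. The left side is at most $\frac16+\frac13+\frac37<1$.
\item $k=1$, $l=2$. Then $\Lambda=N-4$, so $N\geq5$. As $\beta=1$, some $y_i$ has level zero. So $\Delta\leq\frac15$, and \eqref{DB} gives $2+\gamma\geq4$. Hence $\theta'\leq\frac15$. The left side is at most $\frac15+\frac15+\frac12<1$.
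\end{itemize}

Now suppose $\Lambda=0$. The third variable of positive level is $z$, so $k=\ell=1$. Then $l=N-2$ divides $N-1$, which gives
\[
N=3,\qquad\alpha=2,\qquad L=4,\qquad r=2\gamma,\qquad\deg u=3\gamma,\qquad\theta_\Gamma=1/\deg z.
\]
The other $y_i$ have level zero and total weight $\gamma+1$, so each has weight at most $\gamma-1$. The monomial $M_1$ from the proof of Lemma~\ref{LemOnlyz} has $D(M_1)<0$, while $\theta'd=3+D(z)$. So $M_1$ has level $4$, and it equals $x^2u^2$ or $x^2u^2y_i$. Hence $d\leq11\gamma-1$ and $\deg z\leq5\gamma-1$. Therefore
\[
\theta_\Gamma(d-a_i)=1+\frac{6\gamma-a_i}{\deg z}
\]
exceeds $1$ for every variable, and exceeds $2$ for the variables of level zero. This is \eqref{B2}.
\end{proof}

\end{document}
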